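# Congruence subgroups of dyadic orthogonal and unitary groups: closed formulas at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a quadratic lattice over any finite extension $F$ of $\mathbb Q_2$, or a hermitian lattice over any ramified quadratic extension of $F$. For every sublattice $P$ of finite index we give a closed formula for the volume of the group of isometries acting trivially on $L/P$. It yields the order of the isometry group of $L$ modulo every power of the prime, the order of the isometry group of the discriminant form, and the local density of every ramified dyadic hermitian lattice.

## 1. Introduction

For a $\mathbb Z_p$-lattice $L$, Brandhorst and Veniani [BV] give closed formulas for the orders of two groups. One is the image $O(L/p^nL)$ of $O(L)$ in $\mathrm{GL}(L/p^nL)$. The other is the orthogonal group of the discriminant form $L^\sharp=L^\vee/L$. The difficulty lies at $p=2$, where their analysis uses that $2$ is a uniformizer.

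Over general local fields, the best known results concern the local density, that is, the volume of the full isometry group.

* Gan and Yu [GY] treat odd residue characteristic and unramified hermitian lattices.
* Cho treats quadratic lattices [C1] and ramified hermitian lattices [C2] when $F/\mathbb Q_2$ is unramified.
* Kirschmer [K] treats special classes of lattices over arbitrary $F$ and gives an algorithmic comparison method.
* Cho, Lee and Lee [CLL] recently gave a closed formula for all quadratic lattices over all $F/\mathbb Q_2$.

Together with ordinary Hensel lifting, the last result determines the two orders of [BV] when $n>v(2)$ and when $L$ is even, respectively.

Theorem 1 below treats all pairs $P\subseteq L$, quadratic or hermitian, with no restriction on ramification. Its quadratic case with $P=L$ is another form of the formula of [CLL], which we do not use. To our knowledge the following consequences are new.

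1. The order formula of [BV] at **every level** $n\ge1$, over every dyadic field and also for unitary groups (Corollary 2).
2. The order formula of [BV] for the **discriminant form of every integral lattice** in the same generality, with the image of the isometry group determined (Corollary 3).
3. The **local density of every ramified hermitian lattice over every dyadic field** (Corollary 4). This removes the hypothesis of [C2] that $F/\mathbb Q_2$ is unramified.

The proof combines an exact lifting criterion (Proposition 7) with an equidistribution argument. We do not extend the generator algorithm of [BV].

## 2. Results

Let $F/\mathbb Q_2$ be finite, with integers $\mathfrak o$, prime $\mathfrak p$, valuation $v$ and residue field $k=\mathbb F_q$. Put $e=v(2)$. There are two cases.

* **(Q)** $E=F$, with the trivial involution.
* **(H)** $E/F$ is a ramified quadratic extension, with conjugation $a\mapsto\bar a$.

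Let $\mathcal O$ be the integers of $E$ and $\mathfrak P=\pi\mathcal O$ its prime. In case (H) the different is $\mathfrak P^d$ with $d\ge2$. Put $\mathfrak t_s=\{a+\bar a:a\in\mathfrak P^s\}$. This is $\mathfrak p^{s+e}$ in case (Q) and $\mathfrak p^{\lfloor (s+d)/2\rfloor}$ in case (H). In both cases $\mathfrak t_s\subseteq\mathfrak P^{s+1}$.

A *form* is a hermitian form, linear in the first variable; in case (Q) it is symmetric bilinear. Let $(V,b)$ be nondegenerate of dimension $r\ge1$. Write $Q(x)=b(x,x)$ and $b^g(x,y)=b(gx,gy)$. We denote isometry groups by $U$ in both cases. For full lattices $P\subseteq L$ in $V$, put
$$\Gamma(L,P)=\{g\in U(V):(g-1)L\subseteq P\}.$$

Let $\mu$ be the Haar measure on $\operatorname{End}V$ with $\mu(\operatorname{End}L)=1$. Let $\mu'$ be the Haar measure on forms that gives mass $1$ to those integral on $L$. The map $g\mapsto b^g$ is a submersion on $\mathrm{GL}(V)$, so $\mu/\mu'$ is a Haar measure on its fibre $U(V)$. Let $\beta(L,P)$ be the volume of $\Gamma(L,P)$. Then
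$$[U(L):\Gamma(L,P)]=\beta(L,L)/\beta(L,P).$$
For integral $L$, the number $\beta(L,L)$ is the local density
$$\lim_{N\to\infty} q^{-N\dim U(V)}\,\#\{g\in \operatorname{End}(L/\mathfrak p^NL): b^g\equiv b \bmod \mathfrak p^N\}.$$
In case (Q), [CLL] divide this limit by $2$.

### Invariants of a pair

Choose bases $x_i$ of $L$ and $p_i$ of $P$ with $b(x_i,p_j)=\delta_{ij}\pi^{s_i}$ and $s_1\le\dots\le s_r$. For $P=L$ the *exponents* $s_i$ are the Jordan scales. Let $J=\{s\in\mathbb Z:s_1\le s\le s_r\}$. For $s\in\mathbb Z$ put
$$P_s=\{p\in P:b(p,L)\subseteq\mathfrak P^s\},\qquad \mathfrak g_s=Q(P_s)+\mathfrak t_s,\qquad Z_s=\{p\in P_s:Q(p)\in\mathfrak t_s\}.$$
The map $Q:P_s\to F/\mathfrak t_s$ is additive. So $\mathfrak g_s$ is a group, $Z_s$ is a lattice, and
$$\pi\bar\pi\,\mathfrak g_s\subseteq\mathfrak g_{s+1}\subseteq\mathfrak g_s.\tag{1}$$

**Case (Q).** Let $a_s\in\mathfrak g_s$ have least valuation, and write $v(a_s)=s+\nu_s$. Define $\omega_s$ by $\mathfrak p^{s+\omega_s}=\mathfrak p\mathfrak m_s+\mathfrak t_s$, where $\mathfrak m_s$ is the largest ideal contained in $\mathfrak g_s$. These are O'Meara's norm generator and weight. By [OM, §93A],
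$$\mathfrak g_s=\{a_s\lambda^2:\lambda\in\mathfrak o\}+\mathfrak p^{s+\omega_s},\quad 0\le\nu_s\le\omega_s\le e,\quad \nu_s+\omega_s\text{ is odd unless }\omega_s=e.\tag{2}$$
Put $\ell_s=\nu_s+\omega_s$ and $\kappa_s=s+\lfloor\ell_s/2\rfloor$. Let $o_s\in\{0,1\}$ be the parity of $\ell_s$. Define $h=2^cq^{c'}$, where
$$c=o_{s_1}+o_{s_r}+\#\{s\in J:\ell_s\text{ even}\},\qquad c'=e+\sum_{s_1\le s<s_r}\Big\lfloor\frac{\max(\ell_s,\ell_{s+1})}2\Big\rfloor-\sum_{s\in J}\Big\lfloor\frac{\ell_s}2\Big\rfloor .$$

**Case (H).** Every element of $\mathfrak o$ is a convergent sum of norms, so $\mathfrak g_s$ is an ideal $\mathfrak p^{\kappa_s}$. Put $\ell_s=2\kappa_s-s\in[0,d]$. Define $h=2^c$, where $c$ is the number of maximal subintervals of $J$ on which $\ell_s<d$.

In both cases $\mathfrak g_s$ has volume $q^{-\kappa_s}$ when $\mathfrak o$ has volume $1$.

**Residual forms.** The form $\pi^{-s}b$ induces an alternating form on $Z_s/\mathfrak PZ_s$. Let $2m_s$ be its rank. If $\mathfrak t_s\ne\mathfrak t_{s+1}$, it is the polar form of the quadratic form induced by $Q$, with values in $\mathfrak t_s/\mathfrak t_{s+1}\cong\mathfrak P^s/\mathfrak P^{s+1}\cong k$. For $P=L$ such residual forms are used in [C1, C2, CLL].

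If $\mathfrak t_s\neq\mathfrak t_{s+1}$ and the quadratic form vanishes on the radical of the alternating form, put $\chi_s=1$ or $-1$ according as the nondegenerate quotient is split or not. The zero space counts as split. In all other cases put $\chi_s=0$. Finally, put
$$\gamma(m,\chi)=\frac{\prod_{j=1}^m(1-q^{-2j})}{1+\chi q^{-m}},\qquad\gamma_s=\gamma(m_s,\chi_s),\qquad\delta(L,P)=h\prod_{s\in J}\gamma_s .$$

**Theorem 1.** *For every pair $P\subseteq L$,*
$$\beta(L,P)=\delta(L,P)\,[L:P]^{-r}\,q^{\sum_{i=1}^r\left((r-i)s_i+\kappa_{s_i}\right)}.$$

In the corollaries, unprimed invariants are those of $(L,L)$.

**Corollary 2.** *Let $n\ge1$, and let primes denote the invariants of $(L,\mathfrak P^nL)$. The image of $U(L)$ in $\mathrm{GL}(L/\mathfrak P^nL)$ has order*
$$q^{\,nr(r+1)/2-\sum_i(\kappa'_{s_i+n}-\kappa_{s_i})}\;\frac{\delta(L,L)}{\delta(L,\mathfrak P^nL)}.$$
*Here $s_i'=s_i+n$ and $\mathfrak g'_{s+n}=(\pi\bar\pi)^n\mathfrak g_s+\mathfrak t_{s+n}$. All $m'_s$ vanish, so each $\gamma_s'$ is $1$ or $\frac12$.*

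For integral $L$, let $U(L^\sharp)$ be the group of $\mathcal O$-linear automorphisms of $L^\sharp$ that preserve $b$ modulo $\mathcal O$ and $Q$ modulo $\mathfrak g_0=Q(L)+\mathfrak t_0$. Over $\mathbb Z_2$ this is the group $O(L^\sharp)$ of [BV], for both even and odd $L$.

In case (Q) put $\epsilon=1$ and $h_0=2^{1+o_0}q^{e-\lfloor\ell_0/2\rfloor}$. In case (H) put $\epsilon=0$, with $h_0=2$ if $\ell_0<d$ and $h_0=1$ otherwise.

**Corollary 3.** *For integral $L$, the map $U(L)\to U(L^\sharp)$ is surjective, and*
$$\#U(L^\sharp)=q^{\sum_i\left((r-i-\epsilon)s_i+\kappa_{s_i}-\kappa_0\right)}\;\frac{\delta(L,L)}{h_0\gamma_0}.$$

Over $\mathbb Z_2$ the surjectivity is due to Nikulin [N]. See [BH, §6] for a hermitian version with even trace form.

The refinement modulo $\mathfrak g_0$ is needed even for odd lattices. Take $L=\langle\pi^2\rangle$ in case (Q) with $e\ge3$. Then $U(L)$ acts trivially on $L^\sharp$, although all of $1+\mathfrak p$ preserves $b$ modulo $\mathfrak o$.

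To count the automorphisms preserving only $b$ modulo $\mathcal O$, apply Corollary 3 to $L\perp\langle1\rangle\perp\left(\begin{smallmatrix}\varpi&1\\1&0\end{smallmatrix}\right)$, where $\varpi$ generates $\mathfrak p$. This lattice has the same discriminant module and has $\mathfrak g_0=\mathfrak o$.

**Corollary 4.** *In case (H), the local density of any integral lattice is*
$$\beta(L,L)=2^{c}\,q^{\sum_i((r-i)s_i+\kappa_{s_i})}\prod_{s=s_1}^{s_r}\gamma(m_s,\chi_s),$$
*where $c$ is the number of maximal subintervals of $J$ on which $2\kappa_s-s<d$.*

With [GY] at the other places, this gives all local densities in the mass formula for hermitian lattices over an arbitrary number field.

**Two checks.**

(a) Let $L=\langle1,2,2,4\rangle$ over $\mathbb Z_2$. On $J$ we have $\ell_s=1$, $\kappa_s=s$ and $\gamma_s=1$, so $\delta(L,L)=h_0=8$. Also $\kappa'_{s+n}=s+n+1$, $\delta(L,2L)=8$ and $\delta(L,4L)=1$. The orders modulo $2$, modulo $4$ and on $L^\sharp$ are therefore $2^2$, $2^{11}$ and $2^3$, as in the last example of [BV].

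(b) Let $L=\langle1,-1\rangle$ in case (Q), with $F$ arbitrary and $0\le n\le e$. Theorem 1 gives $\beta(L,\mathfrak p^nL)=2q^{2e-\lceil(e+n)/2\rceil}$. The resulting indices agree with a direct computation: the rotation with eigenvalues $t^{\pm1}$ lies in $\Gamma(L,\mathfrak p^nL)$ exactly when $(t-1)^2\in2\mathfrak p^n$.

## 3. Reduction to a probability

Put $L_s=\{x\in L:b(x,P)\subseteq\mathfrak P^s\}$. Then
$$P_s=\bigoplus_i\mathfrak P^{\max(0,s-s_i)}p_i\ \subseteq\ L_s=\bigoplus_i\mathfrak P^{\max(0,s-s_i)}x_i .$$
The space $\operatorname{gr}_sL=L_s/(L_{s+1}+\mathfrak PL_{s-1})$ has the $x_i$ with $s_i=s$ as a basis. Let $r_s$ be its dimension, and define $\operatorname{gr}_sP$ in the same way. If an endomorphism $g$ maps each $L_s$ into itself, then
$$\det g\equiv\prod_s\det(g\mid\operatorname{gr}_sL)\pmod{\mathfrak P}.\tag{3}$$

Let $\mathcal A$ be the set of $X\in\operatorname{End}V$ with $XL_s\subseteq P_s$ for all $s$. This is equivalent to $Xx_i\in P_{s_i}$ for all $i$, and also to $b(Xx_i,x_j)\in\mathfrak P^{\max(s_i,s_j)}$ for all $i,j$. Hence, with $*$ denoting the adjoint,
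$$\mathcal A=\{X:XL\subseteq P,\ X^*L\subseteq P\}.$$
So $\mathcal A$ is closed under products and adjoints. By Cayley–Hamilton, $\mathcal G=(1+\mathcal A)\cap\mathrm{GL}(L)$ is a group. It preserves every $L_s$ and $P_s$. An isometry satisfies $g^*-1=-(g-1)g^{-1}$, so $\Gamma(L,P)=\mathcal G\cap U(V)$.

Let $\mathcal S$ be the group of forms $S$ with
$$S(x_i,x_j)\in\mathfrak P^{\max(s_i,s_j)},\qquad S(x_i,x_i)\in\mathfrak g_{s_i}.$$
By (1), this says that $S(x,L)\subseteq\mathfrak P^s$ and $S(x,x)\in\mathfrak g_s$ for all $s$ and all $x\in L_s$. Expanding shows that $b^{1+X}\in b+\mathcal S$ for $X\in\mathcal A$. Thus $\mathcal G$ acts on $b+\mathcal S$, preserving Haar measure. The orbit $\Omega$ of $b$ is open.

Give $1+\mathcal A$ and $b+\mathcal S$ their Haar probability measures. Let $\operatorname{den}(L,P)$ be the density at $b$ of the random form $b^g$, for $g\in1+\mathcal A$. Only $g\in\mathcal G$ contribute near $b$, and for these $b^g$ is uniform on $\Omega$. Therefore
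$$\operatorname{den}(L,P)=\frac{\Pr(\mathcal G)}{\Pr(\Omega)},\qquad \operatorname{vol}\Gamma(L,P)=\operatorname{den}(L,P)\,\frac{\mu(\mathcal A)}{\mu'(\mathcal S)}.\tag{4}$$
The second identity holds for any normalization of $\mu$ and $\mu'$. With ours,
$$\mu(\mathcal A)=[L:P]^{-r}q^{-\sum_{i<j}(s_j-s_i)},\qquad\mu'(\mathcal S)=q^{-\sum_{i<j}s_j-\sum_i\kappa_{s_i}}.$$
So Theorem 1 is equivalent to
$$\operatorname{den}(L,P)=\delta(L,P).\tag{5}$$

Every $b'\in b+\mathcal S$ can be written $b'(x,y)=b((1+Y)x,y)$ with $Y=Y^*\in\mathcal A$. Call $b'$ *regular* if $1+Y\in\mathcal G$, that is, if $\det b'/\det b$ is a unit. A regular form defines the same lattices $L_s$ and $P_s$ as $b$. Call $b'$ *full* if
$$\{b'(p,p):p\in P_s\}+\mathfrak t_s=\mathfrak g_s\quad\text{for all }s\in J.$$
The left side is always a subgroup of $\mathfrak g_s$.

**Lemma 5.** *Let $C_s$ be the image of $P_s$ in $\operatorname{gr}_sL$, and let $n_s=\dim C_s$. Then*
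$$\Pr(\mathcal G)=\prod_{s\in J}\prod_{j=1}^{n_s}(1-q^{-j}),\qquad\Pr(b'\text{ regular})=\prod_{s\in J}\prod_{j=1}^{\lceil n_s/2\rceil}(1-q^{1-2j}).$$

*Proof.* A uniform $X\in\mathcal A$ induces independent uniform linear maps $\operatorname{gr}_sL\to C_s$. By (3), $1+X\in\mathcal G$ if and only if $1+X$ is invertible on every $C_s$. This gives the first formula.

The pairing $\operatorname{gr}_sL\times\operatorname{gr}_sP\to k$ induced by $\pi^{-s}b$ is perfect, so $\pi^{-s}b$ induces a nondegenerate symmetric form on $C_s$. Hence $b'$ is regular if and only if $\pi^{-s}b'$ is nondegenerate on every $C_s$.

These residual forms are independent. If $\mathfrak g_s\not\subseteq\mathfrak P^{s+1}$, the form on $C_s$ is uniform among symmetric forms. Otherwise $n_s$ is even and the form is uniform among alternating forms. In both cases the proportion of nondegenerate forms is the stated classical product [M]. ∎

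## 4. Adding a hyperbolic plane

Let $H_s$ be the lattice with basis $\xi,\eta$, where $Q(\xi)=Q(\eta)=0$ and $b(\xi,\eta)=\pi^s$. Put $(L',P')=(L\perp H_s,P\perp H_s)$. This changes none of the $\mathfrak g_t$ or $\chi_t$. It increases $m_s$ by one and leaves the other $m_t$ unchanged.

A *hyperbolic pair* is a pair $(y,z)$ in $P'_s$ with the same Gram matrix as $(\xi,\eta)$.

**Lemma 6.** *The group $\Gamma'=\Gamma(L',P')$ is transitive on hyperbolic pairs, and*
$$\operatorname{den}(L',P')=\operatorname{den}(L,P)\,\frac{\gamma(m_s+1,\chi_s)}{\gamma(m_s,\chi_s)}.$$

*Proof.* A hyperbolic pair $(y,z)$ spans an orthogonal summand of $L'$. Every isometry of this summand, extended by the identity, lies in $\Gamma'$. Call isotropic vectors $y,y'\in P_s'$ *adjacent* if $b(y,y')$ generates $\mathfrak P^s$. Adjacent vectors are therefore $\Gamma'$-equivalent.

The lattice $Z'=Z_s\perp H_s$ is spanned by $\xi$ and the isotropic vectors of the form $p+\eta+\lambda\xi$, with $p\in Z_s$ and $\lambda\in\mathcal O$. The latter are all adjacent to $\xi$. If $(y,z)$ is a hyperbolic pair, then $b(y,Z')=\mathfrak P^s$, so $y$ is adjacent to one of these spanning vectors. Hence $y$ is equivalent to $\xi$.

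Two pairs $(y,z)$ and $(y,z')$ are related by the Eichler transformation
$$y\mapsto y,\qquad z\mapsto z',\qquad x\mapsto x-\pi^{-s}b(x,z')y\quad(x\perp y,z),$$
which lies in $\Gamma'$. This proves transitivity.

A uniform $g\in1+\mathcal A(L',P')$ consists of independent uniform vectors $y=g\xi$ and $z=g\eta$ in $P'_s$, and $gx_i\in x_i+P'_{s_i}$. The Gram map is a submersion at linearly independent tuples, so by Fubini we may impose the equations $b^g=b$ in stages.

Let $\rho$ be the density of the equations saying that $(y,z)$ is a hyperbolic pair. By transitivity, the density of the remaining equations does not depend on the pair, so take $(y,z)=(\xi,\eta)$. Pairing with $\xi$ and $\eta$ maps the $H_s$-component of $P'_{s_i}$ isomorphically onto $\mathfrak P^{\max(s,s_i)}\times\mathfrak P^{\max(s,s_i)}$. So the equations $gx_i\perp H_s$ have density $1$. What remains defines $\operatorname{den}(L,P)$. Thus $\operatorname{den}(L',P')=\rho\operatorname{den}(L,P)$.

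Since $[P'_s:Z']=[\mathfrak g_s:\mathfrak t_s]$, we may compute $\rho$ with $y,z$ uniform in $Z'$ and with $(Q(y),Q(z),b(y,z))$ measured in $\mathfrak t_s\times\mathfrak t_s\times\mathfrak P^s$. Only vectors $y$ with $b(y,Z')=\mathfrak P^s$ contribute.

For such a $y$, choose an isotropic $z_0\in Z'$ with $b(y,z_0)\mathcal O=\mathfrak P^s$. Translating by $\mathfrak Pz_0$ shows that, on the coset $y+\mathfrak PZ'$, the value of $Q$ is uniform in $Q(y)+\mathfrak t_{s+1}$.

Now fix such a $y$ that is isotropic. Then $b(y,z)$ is uniform in $\mathfrak P^s$. Given a value that generates $\mathfrak P^s$, translating $z$ by $\mathcal Oy$ shows that $Q(z)$ is uniform in $\mathfrak t_s$. Therefore
$$\rho=[\mathfrak t_s:\mathfrak t_{s+1}]\cdot\Pr_{y\in Z'}\big(b(y,Z')=\mathfrak P^s,\ Q(y)\in\mathfrak t_{s+1}\big).$$

Write $m=m_s$ and $\chi=\chi_s$. If $\chi=0$, then either $\mathfrak t_s=\mathfrak t_{s+1}$, or the residual quadratic form maps the radical additively onto $k$. Either way $\rho=1-q^{-2m-2}$.

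If $\chi=\pm1$, the nondegenerate quotient has dimension $2m+2$ and contains $(q^{m+1}-\chi)(q^m+\chi)$ nonzero singular vectors. So $\rho=(1-\chi q^{-m-1})(1+\chi q^{-m})$.

In all cases $\rho=\gamma(m+1,\chi)/\gamma(m,\chi)$. ∎

For $P=L$, transitivity gives the classical cancellation law: $L\perp H_s\cong K\perp H_s$ implies $L\cong K$.

## 5. An exact lifting criterion

For regular $b'=b+S$, define the glued lattice
$$M(b')=\{(x,y)\in L\times L:x-y\in P\},\qquad\text{with the form }B=b'\perp(-b).$$
For $g\in\mathcal G$, the map $(x,y)\mapsto(gx,y)$ is an isometry $M(b'^g)\to M(b')$.

For any lattice $M$, write $M_s$ for the set of vectors of $M$ that pair with $M$ into $\mathfrak P^s$. The space $\operatorname{gr}_sM$ carries a nondegenerate symmetric form, and its dimension is the Jordan rank at scale $s$.

For $M=M(b')$ we have
$$M_s=\{(x,x+p):x\in L_s,\ p\in P_s\}.\tag{6}$$
Indeed, if $(x,x+p)\in M_s$, pairing with $P\times0$ gives $x\in L_s$. Pairing with the diagonal then gives $p\in P_s$. The converse is immediate.

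So $\operatorname{gr}_sM=\operatorname{gr}_sL\oplus\operatorname{gr}_sP$, and the Jordan ranks of $M$ are $2r_s$. The norm of $(x,x+p)\in M_s$ is $S(x,x)-Q(p)$ modulo $\mathfrak t_s$. Hence
$$\{B(z,z):z\in M_s\}+\mathfrak t_s=\mathfrak g_s.\tag{7}$$

**Proposition 7.** *A form $b'\in b+\mathcal S$ equals $b^g$ for some $g\in\mathcal G$ if and only if it is regular and full and $M(b')\cong M(b)$.*

*Proof.* Necessity is clear. For sufficiency, put $M=M(b')$. Call $w_1,\dots,w_r$ a *Lagrangian system* if:

* $w_i\in M_{s_i}$ and $B(w_i,w_j)=0$ for all $i,j$;
* for each $s$, the $w_i$ with $s_i=s$ span a subspace $\Lambda_s\subseteq\operatorname{gr}_sM$ of dimension $r_s$.

The vectors $(x_i,x_i)$ form such a system in $M(b)$, so one exists in $M$. Note that $\Lambda_s^\perp=\Lambda_s$.

Let $\Pi_s^1$ and $\Pi_s^2$ be the images of $P_s\times0$ and $0\times P_s$ in $\operatorname{gr}_sM$. They are orthogonal, and by (6) each has dimension at least $r_s$. So each is the orthogonal complement of the other.

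Choose a system minimizing $\sum_s\dim(\Lambda_s\cap\Pi_s^2)$. We claim that the minimum is zero.

Suppose $0\ne v_2\in\Lambda_s\cap\Pi_s^2$. Then $\Lambda_s\cap\Pi_s^1=(\Lambda_s+\Pi_s^2)^\perp$ contains some $v_1\neq0$. Let $Z=\{z\in M_s:B(z,z)\in\mathfrak t_s\}$. By (7) and fullness,
$$M_s=Z+(P_s\times0)=Z+(0\times P_s).$$
Thus neither $v_1$ nor $v_2$ is orthogonal to the image of $Z$. A vector space is not the union of two proper subspaces, so some $z\in Z$ pairs nontrivially with both.

Choose $j$ with $s_j=s$ and $B(w_j,z)\mathcal O=\mathfrak P^s$. After adding an integral multiple of $w_j$ to $z$, we may assume $B(z,z)=0$. This does not change the pairings of $z$ with $\Lambda_s$. Put
$$w_j'=z,\qquad w_i'=w_i-\frac{B(w_i,z)}{B(w_j,z)}\,w_j\quad(i\ne j).$$
The coefficient of $w_j$ lies in $\mathfrak P^{\max(0,s_i-s)}$. So this is again a Lagrangian system, with $\Lambda'_t=\Lambda_t$ for $t\ne s$ and $\Lambda_s'=(\Lambda_s\cap z^\perp)\oplus kz$. Now
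$$\Lambda'_s\cap\Pi_s^2\subseteq\Lambda'_s\cap v_1^\perp=\Lambda_s\cap z^\perp .$$
Hence $\Lambda'_s\cap\Pi_s^2$ lies in $\Lambda_s\cap\Pi_s^2$ and omits $v_2$. This contradicts minimality and proves the claim.

Write $w_i=(y_i,y_i+z_i)$ with $y_i\in L_{s_i}$ and $z_i\in P_{s_i}$. By the claim, the $y_i$ with $s_i=s$ form a basis of $\operatorname{gr}_sL$. By (3), the map $x_i\mapsto y_i$ is an automorphism of every $L_s$. So the map $X:y_i\mapsto z_i$ lies in $\mathcal A$. The equations $B(w_i,w_j)=0$ say that $b'=b^{1+X}$, and regularity gives $1+X\in\mathcal G$. ∎

## 6. Counting isometry classes

Let $I$ be the Witt group of even-dimensional spaces; it is finite. Let $W_s\subseteq I$ be generated by the classes $[K]$ of the binary $\mathfrak P^s$-modular lattices $K$ with $Q(K)\subseteq\mathfrak g_s$. Put $R_s=W_s\cap W_{s+1}$ for $s_1\le s<s_r$, and $R_{s_r}=0$.

Let $\mathcal W$ be the image of the partial sum map
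$$\prod_{s\in J}W_s\longrightarrow\prod_{s\in J}I/R_s,\qquad(\alpha_s)_s\longmapsto\Big(\sum_{t\le s}\alpha_t\Big)_s .$$
Since $R_{s-1}$ and $R_s$ lie in $W_s$, taking partial sums identifies the kernel with $\prod R_s$. Hence
$$|\mathcal W|=\prod_{s\in J}|W_s|/|R_s|.\tag{8}$$

Let $M=\perp_{s\in J}K_s$, where $K_s$ is zero or $\mathfrak P^s$-modular of even rank, and $Q(K_s)\subseteq\mathfrak g_s$. Each $K_s$ is an orthogonal sum of binary lattices. So $([K_s])_s$ has an image $\iota(M)\in\mathcal W$, which is additive in orthogonal sums. Say that $M$ has *type $\mathfrak g$* if moreover $Q(M_s)+\mathfrak t_s=\mathfrak g_s$ for all $s\in J$. By (6) and (7), every $M(b')$ has type $\mathfrak g$.

**Proposition 8.** *Two lattices of type $\mathfrak g$ with the same Jordan ranks are isometric if and only if they have the same $\iota$, computed from any Jordan splittings. Moreover $|\mathcal W|=h$.*

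*Proof.* By adding hyperbolic planes and using cancellation, we may assume that every scale in $J$ occurs. For the two splittings put
$$\sigma_s=\sum_{t\le s}\big([K_t]-[K'_t]\big).$$
We must show that the lattices are isometric exactly when $\sigma_s\in R_s$ for all $s\in J$.

Every binary $\mathfrak P^s$-modular lattice has a primitive vector with norm in $\mathfrak P^{s+1}$. So the generators of $W_s$ are given by the Gram matrices
$$\begin{pmatrix}x&\pi^s\\ \bar\pi^s&y\end{pmatrix},\qquad x,y\in\mathfrak g_s,\quad xy\in\mathfrak P^{2s+1}.\tag{9}$$

**Case (H).** The signed discriminant identifies $I$ with $F^\times/N(E^\times)$, which has order $2$. For $j\geq1$, the group $1+\mathfrak p^j$ consists of norms exactly when $j\ge d$. Modulo norms, the discriminants of the matrices (9) run through $1+\mathfrak p^{\max(\ell_s,1)}$. So $W_s=I$ if $\ell_s<d$, and $W_s=0$ otherwise.

Our two lattices have the same scales, ranks and norm ideals. In this situation Jacobowitz's theorem [J, Theorem 11.4] says that they are isometric if and only if $\sigma_{s_r}=0$ and, for $s<s_r$, the discriminant of $\sigma_s$ lies in $(1+\mathfrak p^{f_s})N(E^\times)$, where $f_s=\kappa_s+\kappa_{s+1}-s$.

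By (1), $\kappa_{s+1}-\kappa_s\in\{0,1\}$, so $f_s=\max(\ell_s,\ell_{s+1})$. Thus the condition is $\sigma_s\in R_s$, and (8) gives $|\mathcal W|=2^c$.

**Case (Q).** For $j\geq 1$, let $U_j$ be the image of $1+\mathfrak p^j$ in $F^\times/F^{\times2}$. We use these standard facts about square classes and the Hilbert symbol ([OM, §63], [B, §1]):

* $|U_j|=2q^{e-\lfloor j/2\rfloor}$ for $j\le2e$, and $U_{2e+1}=1$. In particular $U_j=U_{j+1}$ for even $j<2e$.
* $U_{2e}=\{1,\Delta\}$, where $(\Delta,x)=(-1)^{v(x)}$.
* $(U_i,U_j)=1$ if $i+j>2e$.

Let $I(j)\subseteq I$ be the group of classes with signed discriminant in $U_j$. It has order $2|U_j|$. Put $I(j,a)=\{\langle a,-au\rangle:u\in U_j\}$. We have $\langle a,-au\rangle=\langle a',-a'u\rangle$ exactly when $(aa',u)=1$. Consequently $I(j,a)$ is a group whenever $(U_j,U_j)=1$.

*Step 1: $W_s=I(\ell_s)$ if $\ell_s$ is odd, and $W_s=I(\ell_s,a_s)$ if $\ell_s$ is even.*

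Rescale so that $s=0$, and drop the index. If $\ell$ is even, then $\ell\ge e$ by (2). So $(U_\ell,U_\ell)=1$ and $I(\ell,a)$ is a group.

Consider (9) with $v(x)\le v(y)$. If $v(x)>e$, the space is hyperbolic. Otherwise its class is $\langle x,-xu\rangle$ with $u=1-xy$. Write $x\equiv a\lambda_1^2$ and $y\equiv a\lambda_2^2$ modulo $\mathfrak p^\omega$. Put $j=\min(v(x),\omega)\ge\nu$ and $\tau=a\lambda_1\lambda_2\in\mathfrak p^j$. Then
$$u\equiv1-\tau^2\equiv(1+\tau)^2\pmod{\mathfrak p^{j+\omega}},$$
so $u\in U_{j+\omega}\subseteq U_\ell$.

If $\ell$ is even, we also need $(ax,u)=1$. Here $\omega=e\equiv\nu \pmod 2$ and $j=v(x)$. If $j=e$, then $u\in U_{2e}$ and $v(ax)$ is even. If $j<e$, then $j\equiv e\pmod 2$, $ax\in U_{e-j}$ and $u\in U_{e+j+1}$. In both cases $(ax,u)=1$. This proves that $W$ lies in the stated group.

Conversely, taking $x=a$ and $y\in\mathfrak p^\omega$ gives all of $I(\ell,a)$. If $\ell$ is odd, also take $v(x)=\omega$ and $y=(1-\Delta)/x$, with $\Delta\in1+4\mathfrak o$. This gives $\langle x,-x\Delta\rangle\ne\langle a,-a\Delta\rangle$. Their difference is the nonzero class of trivial discriminant, so $W=I(\ell)$.

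*Step 2: O'Meara's conditions.*

By (1), $\nu_s$ and $\omega_s$ change by at most $1$ when $s$ increases by $1$. Our lattices have the same fundamental type. For consecutive scales, O'Meara's ideal $\mathfrak f_s=\mathfrak p^{f_s}$ [OM, 93:26] has $f_s=2\nu_s+1$ if $\nu_s=\nu_{s+1}$. Otherwise
$$f_s=\min\Big\{v(\mathfrak d(a_sa_{s+1}))-2s,\ \ \nu_s+\omega_{s+1}+1,\ \ \nu_{s+1}+\omega_s+1,\ \ e+\tfrac{\nu_s+\nu_{s+1}+1}2\Big\},$$
where $\mathfrak d$ is the quadratic defect. The ideal does not depend on the choice of norm generators.

Written in the Witt group, O'Meara's theorem [OM, 93:28] says that the lattices are isometric if and only if $\sigma_{s_r}=0$ and, for each $s<s_r$:

* (i) $\sigma_s\in I(f_s)$;
* (ii) $\sigma_s\in I(f_s,a_t)$ for each $t\in\{s,s+1\}$ with $f_s>2e+\nu_t-\omega_t$.

Condition (ii) does not depend on the choice of $a_t$. Indeed, if $\omega_t>\nu_t$, two choices differ by a class in $U_{\omega_t-\nu_t}$, which pairs trivially with $U_{f_s}$. If $\omega_t=\nu_t$, then $U_{f_s}=1$.

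We check that (i) and (ii) together say $\sigma_s\in W_s\cap W_{s+1}$.

(a) Suppose $\nu_s=\nu_{s+1}=e$. Then $f_s=2e+1$, and (ii) says $\sigma_s=0$. Also $\ell_s=\ell_{s+1}=2e$, and $W_s\cap W_{s+1}=0$ because $(a_sa_{s+1},\Delta)=-1$.

(b) Suppose $\nu_s=\nu_{s+1}=\nu<e$. We have $a_{s+1}\in\mathfrak g_s$ and $\pi^2a_s\in\mathfrak g_{s+1}$, so (2) gives $\omega_s=\omega_{s+1}=\nu+1$. Thus $\ell_s=\ell_{s+1}=f_s$ is odd, (ii) is void, and $W_s=W_{s+1}=I(f_s)$.

(c) Suppose $\{t,t'\}=\{s,s+1\}$ with $\nu_t=\nu_{t'}+1$. By (1) we may take $a_{t'}$ to be $a_t$ or $\pi^{-2}a_t$. Then $a_sa_{s+1}$ is a square, and $f_s=\ell_t\ge\ell_{t'}$. Condition (ii) is never imposed at $t$. It is imposed at $t'$ exactly when $\omega_t=\omega_{t'}=e$.

If $\omega_t=\omega_{t'}=e$, then exactly one of $\ell_t,\ell_{t'}$ is odd, and Step 1 gives $W_s\cap W_{s+1}=I(f_s,a_t)$.

Otherwise both $\ell_t$ and $\ell_{t'}$ are odd. This follows directly from (2) if both $\omega$'s are less than $e$. If just one is, then the $\omega$'s differ by $1$, so $\ell_t\equiv\ell_{t'}\pmod2$ and (2) again applies. Step 1 now gives $W_s\cap W_{s+1}=I(f_s)$.

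This proves the first assertion. It also shows that
$$|W_s|=2^{1+o_s}q^{e-\lfloor\ell_s/2\rfloor},\qquad|R_s|=2^{o_s+o_{s+1}}q^{e-\lfloor\max(\ell_s,\ell_{s+1})/2\rfloor},$$
the latter for $s<s_r$. Substituting in (8) gives $|\mathcal W|=h$. ∎

## 7. Equidistribution and proof of Theorem 1

Put $D=\perp_{s\in J}H_s$. Consider the pair $(L\perp D^N,P\perp D^N)$, with form $b_N$ and associated objects $\mathcal G_N,\mathcal S_N,\Omega_N$. Its interval $J$ and groups $\mathfrak g_s$ do not depend on $N$. For regular $b'\in b_N+\mathcal S_N$, put
$$\iota(b')=\iota(M(b'))-\iota(M(b_N))\in\mathcal W.$$
This is $\mathcal G_N$-invariant. For $\alpha\in\mathcal W$, put $\lambda_N(\alpha)=\Pr(b'\text{ is regular and }\iota(b')=\alpha)$.

**Lemma 9.** *For every $\alpha\in\mathcal W$,*
$$\lim_{N\to\infty}\lambda_N(\alpha)=\frac1h\prod_{j\ge1}(1-q^{1-2j})^{|J|}.$$

*Proof.* Let $A_i$ be the event that the restriction of $b'$ to the $i$-th copy of $D$ has the same determinant as $D$ up to a unit. The events $A_1,\dots,A_N$ are independent. They have a common positive probability that does not depend on $N$.

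We first average as in the Hewitt–Savage law. Permutations of the copies of $D$ lie in $\mathcal G_N$. So for any $\mathcal G_N$-invariant event $\mathcal E$, Cauchy–Schwarz gives
$$\Pr(\mathcal E\cap A_N)=\mathbb E\Big[1_{\mathcal E}\cdot\frac1N\sum_{i=1}^N1_{A_i}\Big]=\Pr(\mathcal E)\Pr(A_N)+O(N^{-1/2}).\tag{10}$$

Now condition on $A_N$, and let $\varphi$ be the restriction of $b'$ to the last copy of $D$. As in Section 3, $\varphi$ is obtained from the standard form by an operator that is an automorphism of every $D_s$.

Put $K=L\perp D^{N-1}$, and let $T:K\to D\otimes E$ be the $b'$-orthogonal projection. Let $K_s$ be the filtration of Section 3 for the pair $(K,P\perp D^{N-1})$. For $x\in K_s$, we have $b'(x,H_t)\subseteq\mathfrak P^{\max(s,t)}$ for each plane $H_t$ of the last copy. Hence $TK_s\subseteq D_s$.

The map that equals $1-T$ on $K$ and the identity on $D$ therefore lies in $\mathcal G_N$. It transforms $b'$ into $b''\perp\varphi$, where
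$$b''=b'|_K-\varphi(T\,\cdot\,,T\,\cdot\,).$$
The subtracted form lies in $\mathcal S_{N-1}$ and is independent of $b'|_K$. So $b''$ is uniform on $b_{N-1}+\mathcal S_{N-1}$ and independent of $\varphi$.

The form $b'$ is regular exactly when $b''$ is. In that case
$$M(b')\cong M(b'')\perp(D,\varphi)\perp D(-1),$$
where $D(-1)$ carries the negative of the standard form. Thus $\iota(b')=\iota(b'')+\iota(D,\varphi)$.

Let $\theta$ be the law of $\iota(D,\varphi)$ given $A_N$. It does not depend on $N$. By (10),
$$\lambda_N=\lambda_{N-1}*\theta+O(N^{-1/2}).$$

Replacing one plane $H_s$ of $D$ by any lattice (9) gives a possible value of $\varphi$, and isometry classes are open. So the support of $\theta$ contains $0$ and generates $\mathcal W$. Hence $\theta^{*i}$ tends to the uniform law on $\mathcal W$ as $i\to\infty$.

For fixed $i$ we have $\lambda_N=\lambda_{N-i}*\theta^{*i}+o(1)$. By Lemma 5, the total mass of $\lambda_{N-i}$ tends to $\prod_{j\ge1}(1-q^{1-2j})^{|J|}$. Let $N\to\infty$, then $i\to\infty$, and use $|\mathcal W|=h$. ∎

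**Proof of Theorem 1.** For each $s\in J$, the values $b'(\xi,\xi)$ on the $N$ copies of $H_s$ are independent and uniform in $\mathfrak g_s$. With probability tending to $1$ they generate the finite group $\mathfrak g_s/\mathfrak t_s$. So $b'$ is full with probability tending to $1$.

By Propositions 7 and 8, $\Omega_N$ is the set of regular full forms with $\iota(b')=0$. Thus $\Pr(\Omega_N)=\lambda_N(0)+o(1)$. By (4) and Lemmas 5 and 9,
$$\lim_{N\to\infty}\operatorname{den}(L\perp D^N,P\perp D^N)=h\prod_{j\ge1}(1-q^{-2j})^{|J|}.$$

On the other hand, Lemma 6 gives
$$\operatorname{den}(L\perp D^N,P\perp D^N)=\operatorname{den}(L,P)\prod_{s\in J}\frac{\gamma(m_s+N,\chi_s)}{\gamma_s},$$
and $\gamma(m_s+N,\chi_s)\to\prod_{j\ge1}(1-q^{-2j})$. Comparing the two limits gives $\operatorname{den}(L,P)=h\prod_{s\in J}\gamma_s$, which is (5). ∎

## 8. Proofs of the corollaries

Corollary 4 is Theorem 1 with $P=L$.

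**Proof of Corollary 2.** The kernel of reduction is $\Gamma(L,\mathfrak P^nL)$. For this pair, $P'_{s+n}=\mathfrak P^nL_s$ and $[L:P']=q^{nr}$, where $L_s$ is the filtration of $(L,L)$. This gives the stated $s_i'$ and $\mathfrak g'_{s+n}$. Also $b(P'_{s+n},P'_{s+n})\subseteq\mathfrak P^{s+2n}$, so $m'_{s+n}=0$. Divide the two volumes given by Theorem 1. ∎

**Proof of Corollary 3.** Let $x_i$ be the basis attached to $(L,L)$. Then $L^\vee$ has the basis $\pi^{-s_i}x_i$. Consider the pair $(L^\vee,L)$. All its exponents are $0$, and its lattice $P_0$ is $L$. So its invariants at $s=0$ are those of $(L,L)$, and $\delta(L^\vee,L)=h_0\gamma_0$.

Let $\psi\in U(L^\sharp)$. Lift it to an endomorphism of the span of the $\pi^{-s_i}x_i$ with $s_i>0$, and extend by the identity on the other basis vectors. By Nakayama's lemma this gives $g\in\mathrm{GL}(L^\vee)$ with $gL=L$.

By the definition of $U(L^\sharp)$, the form $b^g$ lies in $b+\mathcal S(L^\vee,L)$. It is regular, and it is full because $gL=L$. Here $J=\{0\}$, and both $M(b^g)$ and $M(b)$ span hyperbolic spaces. So they are isometric by Proposition 8. Proposition 7 gives $g_1\in\mathcal G(L^\vee,L)$ with $b^g=b^{g_1}$. Then $gg_1^{-1}$ is an isometry of $L$ inducing $\psi$. This proves surjectivity.

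The kernel of $U(L)\to U(L^\sharp)$ is $\Gamma(L^\vee,L)$. For this pair $\mathcal A=\operatorname{Hom}(L^\vee,L)$, and $\mathcal S$ is defined by $S(x_i,x_j)\in\mathfrak P^{s_i+s_j}$ and $S(x_i,x_i)\in(\pi\bar\pi)^{s_i}\mathfrak g_0$. With the measures normalized by $L$,
$$\mu(\mathcal A)=q^{-r\sum s_i},\qquad\mu'(\mathcal S)=q^{-(r+\epsilon)\sum s_i-r\kappa_0}.$$
By (4) and (5), the kernel has volume $h_0\gamma_0\,q^{\epsilon\sum s_i+r\kappa_0}$. Dividing $\beta(L,L)$ by this number gives the formula. ∎
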